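\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{df}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\mO}{\mathcal{O}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}
\newcommand{\ceiling}[1]{\lceil #1 \rceil}
\newcommand{\uM}{\underline{M}}
\newcommand{\uA}{\underline{A}}
\newcommand{\uJ}{\underline{J}}
\newcommand{\uS}{\underline{S}}

\begin{document}

\title{A Short Proof of the Lemma on $b$-functions in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $Z$ be a smooth hypersurface in a smooth scheme $X$, essentially of finite type over a perfect field of positive characteristic. Stadnik proved that locally finitely generated unit $F$-modules on $X$ have $b$-functions along $Z$, and that their roots are rational. This article gives a short, self-contained proof. The proof also shows that all root morphisms of a given module have the same $b$-function.
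\end{abstract}

\tableofcontents

\section{Introduction}

In characteristic zero, Bernstein's equation $P(s)f^{s+1}=b(s)f^s$ is a case of a general fact. If $M$ is an $\mO_X$-coherent generator of a holonomic $\bD_X$-module, and $V$ is the filtration of $\bD_X$ along a smooth hypersurface $\{t=0\}$, then a nonzero polynomial in $t\partial_t$ kills $V^0\bD_XM/V^1\bD_XM$. In characteristic $p$ this says nothing, since $(t\partial_t)^p=t\partial_t$. Musta\c{t}\u{a} \cite{Mus} found a substitute for the graph module of a function $f$. He diagonalized the divided power Euler operators simultaneously, and showed that their eigenvalues give the digits of the $F$-jumping exponents of $f$. Stadnik \cite{Sta} extended the resulting finiteness and rationality to all locally finitely generated unit $F$-modules. We first recall the terms of his theorem.

Let $q=p^\gamma$, let $F$ be the $q^{th}$-power Frobenius of $X$, and let $\mI$ be the ideal of $Z$. Write $\bD^e_X$ for the sheaf of $\mO_X^{q^e}$-linear endomorphisms of $\mO_X$, and put
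$$V^i\bD^e_X=\{P\in\bD^e_X \mid P\mI^{j-i}\subset \mI^j \text{ for all } j\geq 1\}\qquad(i=0,1).$$
A \emph{generating morphism} is a linear map $A:M\to F^*M$ with $M$ coherent. It is a \emph{root morphism} if it is injective. Let $A_e:M\to F^{e*}M$ be its $e$-fold iterate (written $A^{e-1}$ in \cite{Sta}), and set
$$W_e(A)=V^0\bD^e_XA_eM\,/\,V^1\bD^e_XA_eM.$$
In local coordinates with $Z=\{t=0\}$, the Euler operators $\theta_l=t^{p^{l-1}}\partial_t^{[p^{l-1}]}$, $1\leq l\leq\gamma e$, act on $W_e(A)$. An integer $0\leq m<q^e$ is an \emph{eigenvalue} if there is a nonzero local section on which each $\theta_l$ acts by the coefficient of $p^{l-1}$ in the base $p$ expansion of $m$. Let $E_e(A)$ be the set of eigenvalues.

\medskip
\textbf{Definition.} A polynomial $b(s)\in\mathbb{C}[s]$ is a \emph{$b$-function} for $A$ if there is an $N\geq0$ such that, for all $e\geq N$, every nonzero $m\in E_e(A)$ satisfies
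$$0\leq\ceiling{\lambda q^e}-m<q^N\quad\text{for some }\lambda\in(0,1]\text{ with }b(1-\lambda)=0.$$
When these polynomials form a nonzero ideal, $b_A(s)$ denotes its monic generator.

\medskip
This is \cite[Definition 4.4]{Sta}, with roots in $[0,1)$ and with $e\geq N$, as in the introduction and the proof given there. The printed definition has $(0,1]$ and $e\geq0$ instead. The root $0$ does occur (Example \ref{tame}), and it can be traded for the root $1$ if eigenvalues are read modulo $q^e$. If the condition is wanted for all $e\geq0$, then $s\,b_A(s)$ meets it, because $\lambda=1$ accounts for every nonzero eigenvalue when $e<N$.

By an \emph{expansion} we mean a sequence $\omega=(a_1,a_2,\dots)$ of digits $0\leq a_i<q$. Its \emph{truncations} are the integers $\omega_e=a_1q^{e-1}+\dots+a_e$, with $\omega_0=0$. Its \emph{value} is $\lambda=\sum a_iq^{-i}$, so that $\omega_e\leq\lambda q^e\leq\omega_e+1$.

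\medskip
\textbf{Main Theorem.} Let $X$ be smooth and essentially of finite type over a perfect field of characteristic $p$, and let $Z\subset X$ be a smooth hypersurface.
\begin{enumerate}
\item For every generating morphism $A$ there are an integer $c\geq0$ and a finite set $\Omega(A)$ of eventually periodic expansions such that
$$\{\floor{m/q^c}\mid m\in E_{e+c}(A)\}=\{\omega_e\mid\omega\in\Omega(A)\}\quad\text{for all }e\geq0.$$
The size of $E_e(A)$ is bounded independently of $e$, and reduction modulo $q^e$ maps $E_{e+1}(A)$ into $E_e(A)$.
\item The polynomial $b_A(s)$ exists and equals $\prod_\lambda(s-1+\lambda)$, where $\lambda$ runs over the distinct nonzero values of the expansions in $\Omega(A)$. Its roots are rational, and it is determined \'etale locally.
\item Every locally finitely generated unit $F$-module $\mM$ has a unique minimal root morphism $A_{min}$, and for this morphism one can take $c=0$. For every root morphism $A$ of $\mM$ and every $n\geq0$,
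$$b_A(s)=b_{\bD^nA}(s)=b_{A_{min}}(s),$$
where $\bD^nA$ is the restriction of $F^{n*}A$ to $\bD^n_XA_nM$.
\end{enumerate}

This contains \cite[Theorem 4.17]{Sta}, which says that $b_A$ exists with rational roots and that, for a root morphism, $b_{\bD^nA}$ divides $b_{A_{min}}$ for some $n$. It also contains the opposite divisibility, which is stated in the introduction of \cite{Sta}. Part 1 is a precise form of the description by leading digits in that introduction. It is phrased with expansions because a number can have two of them, and either one may occur (Examples \ref{graph} and \ref{wild}).

\medskip
\textbf{Strategy of proof.} The morphism $A$ defines an operation $\Phi$ on submodules of $M$. Writing out $V^i\bD^e_X$ in a basis shows that the eigenvalues are exactly the jumps of the chain $m\mapsto\Phi^e(\mI^{q^e-m}M)$. One degree estimate bounds the number of jumps and also shows that $\Phi^eM$ stabilizes. If $\Phi M=M$, the jumps are the truncations of finitely many expansions. Erasing the first digit preserves this finite set, so the expansions are eventually periodic. A general $M$ is compared with the stable value of $\Phi^eM$ by one chain of inclusions. For a root morphism, that stable value is the minimal root.

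\medskip
\textbf{Earlier work.} The only proof of the full theorem that we know is Stadnik's. It reduces to free modules over polynomial rings, develops list test modules, and estimates how fast their jumps approach their accumulation points. None of these steps is needed here. Blickle and St\"abler \cite{BS} treat the graph construction for an $F$-regular Cartier module and a nonzerodivisor, using the theory of test modules, and they compare their polynomials with Stadnik's.

The closest work in method is Takeuchi's \cite{Tak}, which builds on \cite{Bit} and \cite{QG}. After the substitution $m\mapsto q^e-1-m$, our jumps are his $\nu$-invariants of the associated Cartier module. He bounds their number by a degree estimate, and he uses both of the digit erasures in Lemma \ref{digits} to show that their $p$-adic limits are finite in number and rational. For $F$-pure modules he also relates them to jumping exponents of test modules. The $p$-adic limits record trailing digits, whereas $b_A$ records leading digits and can have more roots (Example \ref{wild}). He quotes the stabilization of Cartier images and the existence of minimal roots, both of which we obtain along the way.

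Several of the ideas are older. Comparing eigenspaces with $[\frac1{q^e}]$ powers is due to Musta\c{t}\u{a} \cite{Mus}. Lemma \ref{finite} is the contraction argument of Anderson \cite{And}, forms of which are applied to jumping numbers in \cite{BMS}, \cite{Bli2} and \cite{Sta}. Deducing rationality from finiteness and stability under multiplication by $q$ comes from \cite{BMS}. Minimal roots are due to Lyubeznik \cite{Lyu} in the complete case and to Blickle \cite{Bli1} in general, and our construction is Blickle's.

What we add is the direct computation of $W_e(A)$ for an arbitrary generator (Proposition \ref{eigen}) and the comparison in Theorem \ref{periodic}(3). With these, the whole theorem follows from the one degree estimate, without test modules, graph embeddings or the equivalence with Cartier modules. The proof quotes only Lucas' theorem and standard facts about \'etale coordinates.

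Section 2 sets up coordinates and the operation $\Phi$. Section 3 studies the jumps. Section 4 identifies them with the eigenvalues, proves the Main Theorem and gives examples.

\begin{nota} The following conventions are in force throughout.
\begin{itemize}
\item[-] $k$ is a perfect field of characteristic $p$, and $q=p^\gamma$ with $\gamma\geq1$.
\item[-] $X$ is smooth and essentially of finite type over $k$, hence Noetherian and $F$-finite.
\item[-] $Z\subset X$ is a smooth hypersurface with ideal $\mI$.
\item[-] All $\mO_X$-modules and submodules are quasi-coherent.
\end{itemize}
\end{nota}

\section{Background}

The material in this section is standard; compare \cite{AMBL}, \cite{Bli1}, \cite{BMS} and \cite{Lyu}.

\subsection{$\bD^e_X$ in coordinates}

A \emph{chart} is an affine open set $\operatorname{Spec}R\subset X$, where $R$ is a localization of an \'etale $k[x_1,\dots,x_d]$-algebra and $\mI$ is generated either by $t=x_d$ or by $t=1$. Finitely many charts cover $X$.

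Let $B_e$ be the set of monomials in the $x_i$ with all exponents less than $q^e$. It is a basis of $R$ over $R^{q^e}$. This is clear for the polynomial ring, and it passes to $R$ because the relative Frobenius of an \'etale map or a localization is an isomorphism. Thus $F$ is flat, and for any $R$-module $M$,
$$F^{e*}M=\bigoplus_{u\in B_e}u\otimes M,\qquad\text{where } fg^{q^e}\otimes v=f\otimes gv.$$
We call the $v_u$ the \emph{coordinates} of $\sum u\otimes v_u$.

Let $C^e$ be the set of additive maps $\psi:R\to R$ with $\psi(g^{q^e}f)=g\psi(f)$. Each one induces a map $\psi:F^{e*}M\to M$, given by $f\otimes v\mapsto\psi(f)v$. Expanding $P(f)$ in the basis shows that the operators in $\bD^e_R$ are exactly the maps
$$P(f)=\sum_{u\in B_e}u\,\psi_u(f)^{q^e},$$
with arbitrary and uniquely determined \emph{components} $\psi_u\in C^e$. The action $P(f\otimes v)=P(f)\otimes v$ on $F^{e*}M$ is therefore
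\begin{equation}\label{action}
P(w)=\sum_{u\in B_e}u\otimes\psi_u(w).
\end{equation}

\subsection{$[\frac{1}{q^e}]$ powers and the operation $\Phi$}

In this subsection $M$ need not be coherent. For a submodule $\mN\subset F^{e*}M$, let $\mN^{[1/q^e]}$ be the smallest submodule $\mN'\subset M$ with $\mN\subset F^{e*}\mN'$. On a chart we have $F^{e*}\mN'=\bigoplus u\otimes\mN'$. So there $\mN^{[1/q^e]}$ exists, and it is generated by the coordinates of any set of generators of $\mN$. This description is preserved by localization and by \'etale base change. Hence $\mN^{[1/q^e]}$ exists on $X$ and commutes with \'etale pullback.

Each coordinate of $w\in F^{e*}M$ has the form $\psi(w)$ with $\psi\in C^e$, and each $\psi(w)$ is an $R$-linear combination of the coordinates. So on a chart
\begin{equation}\label{cartier}
\mN^{[1/q^e]}=\sum_{\psi\in C^e}\psi(\mN).
\end{equation}

\begin{df} Given a linear map $A:M\to F^*M$ and a submodule $\mN\subset M$, put $\Phi\mN=(A\mN)^{[1/q]}\subset M$.
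\end{df}

The operation $\Phi$ preserves inclusions. On a chart, write $Av=\sum_{u\in B_1}u\otimes\kappa_u(v)$. The maps $\kappa_u:M\to M$ are additive, they satisfy $\kappa_u(g^qv)=g\kappa_u(v)$, and
\begin{equation}\label{gens}
\text{if $G$ generates $\mN$, then $\textstyle\bigcup_u\kappa_u(G)$ generates $\Phi\mN$.}
\end{equation}

\begin{lem}\label{phi} We have $\Phi(\mI^q\mN)=\mI\,\Phi\mN$ and $\Phi^e\mN=(A_e\mN)^{[1/q^e]}$.
\end{lem}
\begin{proof} Work on a chart. The first formula follows from (\ref{gens}) and $\kappa_u(t^qv)=t\kappa_u(v)$. For the second, iterating $A$ gives
$$A_ev=\sum_{u_1,\dots,u_e\in B_1}u_1u_2^q\cdots u_e^{q^{e-1}}\otimes\kappa_{u_e}\cdots\kappa_{u_1}(v),$$
and these monomials run once through $B_e$. So both sides are generated by the elements $\kappa_{u_e}\cdots\kappa_{u_1}(v)$ with $v\in\mN$.
\end{proof}

\subsection{Unit $F$-modules and their roots}

A \emph{unit $F$-module} is a module $\mM$ with an isomorphism $\vartheta:\mM\to F^*\mM$. The ring $\bD^e_X$ acts on it through the iterate $\vartheta_e:\mM\to F^{e*}\mM$. For $\mN\subset\mM$ put $\mN^{[q^e]}=\vartheta_e^{-1}(F^{e*}\mN)$. A \emph{root} of $\mM$ is a coherent submodule $M$ with $M\subset M^{[q]}$ and $\bigcup_eM^{[q^e]}=\mM$.

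A generating morphism $A:M\to F^*M$ generates the unit $F$-module $\varinjlim F^{e*}M$, and the image of $M$ in this limit is a root. The root morphisms generating $\mM$ are thus the restrictions of $\vartheta$ to its roots, and $\mM$ is \emph{locally finitely generated} if it has roots locally on $X$.

The operation $\Phi$ attached to $\vartheta$ restricts to the one attached to any root. By Lemma \ref{phi},
\begin{equation}\label{adjoint}
\Phi^e\mN\subset\mN'\iff\mN\subset\mN'^{[q^e]}.
\end{equation}

\begin{lem}\label{roots} If $M$ is a root with root morphism $A$, then $\Phi M$ and $\bD^n_XM$ are roots. The root morphism of $\bD_X^nM$ is isomorphic to $\bD^nA$.
\end{lem}
\begin{proof} By (\ref{adjoint}) we have $\Phi M\subset M\subset(\Phi M)^{[q]}$, so $\Phi M$ is a root. By (\ref{action}), (\ref{cartier}) and Lemma \ref{phi}, $\bD^n_XA_nM=F^{n*}\Phi^nM$. Thus $\bD^n_XM=(\Phi^nM)^{[q^n]}$, and a $[q^n]$ power of a root is a root. Finally, $\vartheta_n$ carries $\bD^n_XM$ to $\bD^n_XA_nM$ and carries $\vartheta$ to $F^{n*}\vartheta$.
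\end{proof}

\section{Jumps and Their Digits}

Fix a generating morphism $A:M\to F^*M$. It need not be injective.

\subsection{The number of jumps}

\begin{df} For $e\geq0$ and $0\leq m\leq q^e$, put
$$J_e(m)=\Phi^e(\mI^{q^e-m}M).$$
These submodules of $M$ increase with $m$. The set of \emph{jumps} of level $e$ is
$$S_e=\{0\leq m<q^e\mid J_e(m)\neq J_e(m+1)\}.$$
\end{df}

Lemma \ref{phi} gives $\Phi^e(\mI^{nq^e}\mN)=\mI^n\Phi^e\mN$ for $n\geq0$. Hence
\begin{equation}\label{recursion}
J_{e+1}(aq^e+m)=\Phi\bigl(\mI^{q-1-a}J_e(m)\bigr)\qquad(0\leq a<q,\ 0\leq m\leq q^e).
\end{equation}

\begin{lem}\label{finite} There is an integer $r$ such that any chain made of modules $J_e(m)$, with both $e$ and $m$ allowed to vary, has at most $r$ strict inclusions.
\end{lem}
\begin{proof} A strict inclusion stays strict on some member of a finite cover by charts, so it suffices to treat one chart. Write $R$ as a localization of a subalgebra $R_0=k[y_1,\dots,y_n]$ with $y_1=t$. The $y_i$ need not be independent. Choose finitely many generators $v_j$ of $M$ and put $M_0=\sum R_0v_j$. Let $G$ be the finite set of elements $y^\beta v_j$ with all $\beta_i<q$. Dividing exponents by $q$ writes any $y^\beta v_j$ as $y^{q\beta'}v$ with $v\in G$, and
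\begin{equation}\label{contract}
\kappa_u(\alpha y^{q\beta'}v)=\alpha^{1/q}y^{\beta'}\kappa_u(v)\qquad(\alpha\in k).
\end{equation}

We first arrange that the $\kappa_u$ preserve $M_0$. Choose $h\in R_0$, invertible in $R$, with $\kappa_u(G)\subset h^{-1}M_0$ for all $u$. By (\ref{contract}), $\kappa_u(M_0)\subset h^{-1}M_0$, and so
$$\kappa_u(h^{-2}M_0)=h^{-1}\kappa_u(h^{q-2}M_0)\subset h^{-2}M_0.$$
After replacing each $v_j$ by $h^{-2}v_j$, we may assume $\kappa_u(M_0)\subset M_0$.

Let $L_\delta$ be the $k$-span of the $y^\beta v_j$ with $|\beta|\leq\delta$. Choose $K\geq1$ with $\kappa_u(G)\subset L_K$ for all $u$. By (\ref{contract}), $\kappa_u(L_\delta)\subset L_{\floor{\delta/q}+K}$. Since $\floor{(2K+q-1)/q}\leq K$, the finite-dimensional space $L=L_{2K}$ satisfies
$$\kappa_u(t^aL)\subset L\qquad(0\leq a<q).$$
The modules $J_0(0)=tM$ and $J_0(1)=M$ are generated by subsets of $L$. By (\ref{gens}), (\ref{recursion}) and induction, so is every $J_e(m)$. Strict inclusions among these modules therefore stay strict after intersecting with $L$, and $r=\dim_kL$ works.
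\end{proof}

In particular $|S_e|\leq r$ for all $e$, and the descending chain $\Phi^eM=J_e(q^e)$ stabilizes.

\subsection{Periodicity of the digits}

Fix $c\geq0$ with $\Phi^cM=\Phi^{c+1}M$, and call this module $\uM$. Since $\Phi\uM=\uM$, the map $A$ restricts to a generating morphism $\uA:\uM\to F^*\uM$. Write $\uJ_e(m)$ and $\uS_e$ for its modules and jumps. Then $\uJ_e(m)\subset J_e(m)$. By Lemma \ref{phi} we have $\Phi^c(\mI^{nq^c}M)=\mI^n\uM=\Phi(\mI^{nq}\uM)$. Taking $n=q^e-m$ and applying $\Phi^e$ gives
\begin{equation}\label{rescale}
J_{e+c}(q^cm)=\uJ_e(m)=\uJ_{e+1}(qm).
\end{equation}

Regard an integer $0\leq m<q^e$ as a string of $e$ digits in base $q$. The next lemma describes what happens to a jump when digits are erased from either end.

\begin{lem}\label{digits}\
\begin{enumerate}
\item Reduction modulo $q^e$ maps $S_{e+1}$ into $S_e$, and $\uS_{e+1}$ into $\uS_e$.
\item $\{\floor{m/q^c}\mid m\in S_{e+c}\}=\uS_e=\{\floor{m/q}\mid m\in\uS_{e+1}\}$.
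\end{enumerate}
\end{lem}
\begin{proof}\
\begin{enumerate}
\item If $J_e(m)=J_e(m+1)$, then $J_{e+1}(aq^e+m)=J_{e+1}(aq^e+m+1)$ by (\ref{recursion}). The same applies to $\uA$.
\item By (\ref{rescale}), $m\in\uS_e$ if and only if $J_{e+c}(q^cm)\neq J_{e+c}(q^cm+q^c)$. As the chain $J_{e+c}$ is increasing, this says that $S_{e+c}$ meets $[q^cm,q^cm+q^c)$. The second equality follows in the same way from the second half of (\ref{rescale}).\qedhere
\end{enumerate}
\end{proof}

\begin{df} Let $\Omega(A)$ be the set of expansions $\omega$ with $\omega_e\in\uS_e$ for all $e$. It depends only on $(\uM,\uA)$.
\end{df}

\begin{thm}\label{periodic}\
\begin{enumerate}
\item The set $\Omega(A)$ is finite, and $\uS_e=\{\omega_e\mid\omega\in\Omega(A)\}$ for all $e$.
\item Every $\omega\in\Omega(A)$ is eventually periodic, so its value is rational.
\item If $e\geq c$ and $m\in S_e$, then $m\leq\lambda q^e\leq m+q^c$ for the value $\lambda$ of some $\omega\in\Omega(A)$.
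\end{enumerate}
\end{thm}
\begin{proof}\
\begin{enumerate}
\item By Lemma \ref{digits}(2), each $\uS_e$ has at most $r$ elements, and erasing the last digit maps $\uS_{e+1}$ onto $\uS_e$. The set $\Omega(A)$ is the inverse limit of these surjections. So it has at most $r$ elements and maps onto each $\uS_e$.
\item By Lemma \ref{digits}(1), the shift $(a_1,a_2,\dots)\mapsto(a_2,a_3,\dots)$ maps the finite set $\Omega(A)$ to itself. Hence two of the iterated shifts of $\omega$ coincide.
\item Let $m'\leq q^e$ be the least multiple of $q^c$ greater than $m$. By (\ref{rescale}), both $J_e(m')$ and $\uJ_e(m')$ equal $\uJ_{e-c}(m'/q^c)$. Therefore
$$\uJ_e(m)\subset J_e(m)\subsetneq J_e(m+1)\subset J_e(m')=\uJ_e(m').$$
So $\uS_e$ meets $[m,m')$. By part 1, $m\leq\omega_e<m'$ for some $\omega\in\Omega(A)$. Its value satisfies $m\leq\lambda q^e\leq m'\leq m+q^c$.\qedhere
\end{enumerate}
\end{proof}

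\section{Eigenvalues of Euler Operators}

\subsection{Computation of the eigenspaces}

\begin{pro}\label{eigen} For every generating morphism $A$ and every $e\geq0$, we have $E_e(A)=S_e$.
\end{pro}
\begin{proof} On a chart with $t=1$, we have $W_e(A)=0$ and $J_e(m)$ does not depend on $m$. So consider a chart with $t=x_d$. Put $Q=q^e$, let $i\in\{0,1\}$, and let $m(u)$ be the exponent of $t$ in $u\in B_e$.

Let $P\in\bD^e_R$ have components $\psi_u$. Since $P$ commutes with $t^Q$, it lies in $V^i\bD^e_R$ if and only if $P(t^{j-i}R)\subset t^jR$ for $1\leq j\leq Q$. For such $j$, multiplying the basis $B_e$ by $t^j$ shows that
$$\sum_u uf_u^Q\in t^jR\iff f_u\in tR\text{ whenever }m(u)<j.$$
So the condition on $P$ is that $\psi_u(t^{j-i}R)\subset tR$ whenever $m(u)<j\leq Q$. For each $u$ the case $j=m(u)+1$ implies the others. Hence
$$P\in V^i\bD^e_R\iff\psi_u(t^{m(u)+1-i}R)\subset tR\text{ for all }u.$$

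For $0\leq n\leq Q$, a map $\psi\in C^e$ sends $t^nR$ into $tR$ if and only if $\psi=\psi'\circ t^{Q-n}$ for some $\psi'\in C^e$. Indeed, in one direction take $\psi'(f)=t^{-1}\psi(t^nf)$, and in the other use $\psi'(t^Qf)=t\psi'(f)$. So as $P$ runs over $V^i\bD^e_R$, its components run independently over the sets $C^e\circ t^{Q-(m(u)+1-i)}$. By (\ref{action}), (\ref{cartier}) and Lemma \ref{phi},
$$V^i\bD^e_RA_eM=\bigoplus_{u\in B_e}u\otimes J_e(m(u)+1-i).$$
Consequently
$$W_e(A)=\bigoplus_{u\in B_e}u\otimes\frac{J_e(m(u)+1)}{J_e(m(u))}.$$

The operator $\theta_l$ multiplies $u$, and hence the summand indexed by $u$, by $\binom{m(u)}{p^{l-1}}$. By Lucas' theorem this is congruent modulo $p$ to the coefficient of $p^{l-1}$ in $m(u)$. So the eigenspace of $m$ is the sum of the terms with $m(u)=m$. It is nonzero exactly when $J_e(m)\neq J_e(m+1)$ on the chart.
\end{proof}

Part 1 of the Main Theorem now follows from Lemma \ref{digits}, Theorem \ref{periodic} and the bound $|S_e|\leq r$.

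\subsection{The $b$-function of a generator}

The next theorem is part 2 of the Main Theorem.

\begin{thm}\label{exist} Let $\Lambda\subset\mathbb{Q}\cap(0,1]$ be the finite set of nonzero values of the expansions in $\Omega(A)$. The $b$-functions for $A$ are exactly the multiples of
$$b_A(s)=\prod_{\lambda\in\Lambda}(s-1+\lambda).$$
If finitely many \'etale maps $U_i\to X$ of finite type cover $X$, then $b_A$ is the least common multiple of the $b_{A|U_i}$.
\end{thm}
\begin{proof} Let $e\geq c$ and $0\neq m\in E_e(A)=S_e$. The number $\lambda$ given by Theorem \ref{periodic}(3) is nonzero and satisfies $0\leq\ceiling{\lambda q^e}-m\leq q^c$. So every multiple of the product is a $b$-function, with $N=c+1$.

Conversely, let $b\neq0$ be a $b$-function with constant $N$, and let $\omega\in\Omega(A)$ have value $\lambda>0$. By Lemma \ref{digits}(2), for each $e\geq c$ there is an $m_e\in S_e$ with $\floor{m_e/q^c}=\omega_{e-c}$. Then $m_e/q^e\to\lambda$. For large $e$ we have $m_e\neq0$, so $1-m_e/q^e$ is within $q^{N-e}$ of a root of $b$. As $b$ has finitely many roots, $b(1-\lambda)=0$.

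Finally, the modules $J_e(m)$ commute with \'etale pullback, and equality of submodules can be tested on an \'etale cover. So $E_e(A)=\bigcup_iE_e(A|U_i)$. A polynomial is therefore a $b$-function for $A$ if and only if it is one for every $A|U_i$.
\end{proof}

\subsection{The global $b$-function}

The last theorem is part 3 of the Main Theorem.

\begin{thm}\label{global} A locally finitely generated unit $F$-module $\mM$ has a root $M_{min}$ contained in all its roots, and $\Phi M_{min}=M_{min}$. Let $A_{min}$ be its root morphism. Then $b_A=b_{\bD^nA}=b_{A_{min}}$ for every root morphism $A$ of $\mM$ and every $n\geq0$.
\end{thm}
\begin{proof} If $M$ is a root, then by Lemma \ref{roots} its stable value $\uM$ is a root fixed by $\Phi$. Any root $\mN$ fixed by $\Phi$ lies in every root $M'$. Indeed, coherence gives $\mN\subset M'^{[q^e]}$ for some $e$, and then $\mN=\Phi^e\mN\subset M'$ by (\ref{adjoint}).

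So roots fixed by $\Phi$ exist locally, and there is at most one on any open set. They glue to a root $M_{min}$ on $X$, which is fixed by $\Phi$ and lies in every root. By uniqueness, $\uM=M_{min}$ for every root $M$. Hence $\Omega(A)=\Omega(A_{min})$ for every root morphism $A$, and $b_A=b_{A_{min}}$ by Theorem \ref{exist}. By Lemma \ref{roots}, this applies to $\bD^nA$ as well.
\end{proof}

Stadnik's global invariant $b_{\mM}=b_{A_{min}}$ can therefore be computed from any root of $\mM$.

\subsection{Examples}

In each example $Z=\{t=0\}$ and $\Phi M=M$, so we may take $c=0$. We write $Q=q^e$ with $e\geq1$.

\begin{exa}\label{tame} (Rank one) Let $M=k[t]$ and $A(1)=t^a\otimes1$, with $0<a<q$. The only eigenvalue of level $e$ is $a(Q-1)/(q-1)$. So $\Omega(A)=\{(a,a,\dots)\}$ and $b_A(s)=s-1+\frac{a}{q-1}$. For $a=q-1$ the root is $0$.
\end{exa}

\begin{exa}\label{graph} (The graph of a function) Let $f\in k[x]$, let $M=k[x,t]/(f-t)\cong k[x]$, and let $A(1)=(f-t)^{q-1}\otimes1$. Then
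$$A_e(1)=\sum_{0\leq n<Q}f^{Q-1-n}t^n\otimes1.$$
Taking coordinates gives $J_e(m)=(f^{Q-m})^{[1/Q]}$, which are the ideals used in \cite{Mus}. For $f=x^q$ the jumps are the multiples of $Q/q$. In this case $\Omega(A)$ consists of the terminating expansions $(a,0,0,\dots)$ with $0\leq a<q$.
\end{exa}

\begin{exa}\label{wild} (A wildly ramified module) Let $M$ be free over $k[t]$ on $v_0,v_1$, with
$$Av_0=t^{q-1}\otimes v_0,\qquad Av_1=t^{q-1}\otimes v_1-t^{q-2}\otimes v_0.$$
This is a rank two piece of the Artin--Schreier example in \cite{Sta}. Here $A_ev_0=t^{Q-1}\otimes v_0$ and
$$A_ev_1=t^{Q-1}\otimes v_1-\sum_{0\leq i<e}t^{Q-1-q^i}\otimes v_0.$$
So $E_e(A)=\{Q-1,\ Q-1-Q/q\}$ and $b_A(s)=s(s-\frac1q)$. The value $1-\frac1q$ now appears through its nonterminating expansion. Both eigenvalues tend to $-1$ in $\mathbb{Z}_p$, although they give different roots.
\end{exa}

\begin{exa} (A generator that is not a root) Let $M$ be as in the previous example, with $Av_0=0$ and $Av_1=1\otimes v_1+t\otimes v_0$. Then $A_ev_1=1\otimes v_1+t^{Q/q}\otimes v_0$. So $E_e(A)=\{0,Q/q\}$ and $b_A(s)=s-1+\frac1q$. The unit $F$-module generated by $A$ is $\mO_X$, whose global $b$-function is $1$. Injectivity is therefore needed in Theorem \ref{global}.
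\end{exa}

\begin{thebibliography}{AMBL}

\bibitem[AMBL]{AMBL} J. \`Alvarez Montaner, M. Blickle and G. Lyubeznik, \emph{Generators of $D$-modules in positive characteristic}, Math. Res. Lett. 12 (2005), 459--473.

\bibitem[And]{And} G. W. Anderson, \emph{An elementary approach to $L$-functions mod $p$}, J. Number Theory 80 (2000), 291--303.

\bibitem[Bit]{Bit} T. Bitoun, \emph{On a theory of the $b$-function in positive characteristic}, Selecta Math. 24 (2018), 3501--3528.

\bibitem[Bli1]{Bli1} M. Blickle, \emph{Minimal $\gamma$-sheaves}, Algebra Number Theory 2 (2008), 347--368.

\bibitem[Bli2]{Bli2} M. Blickle, \emph{Test ideals via algebras of $p^{-e}$-linear maps}, J. Algebraic Geom. 22 (2013), 49--83.

\bibitem[BMS]{BMS} M. Blickle, M. Musta\c{t}\u{a} and K. E. Smith, \emph{Discreteness and rationality of $F$-thresholds}, Michigan Math. J. 57 (2008), 43--61.

\bibitem[BS]{BS} M. Blickle and A. St\"abler, \emph{Bernstein--Sato polynomials and test modules in positive characteristic}, Nagoya Math. J. 222 (2016), 74--99.

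\bibitem[Lyu]{Lyu} G. Lyubeznik, \emph{$F$-modules: applications to local cohomology and $D$-modules in characteristic $p>0$}, J. Reine Angew. Math. 491 (1997), 65--130.

\bibitem[Mus]{Mus} M. Musta\c{t}\u{a}, \emph{Bernstein--Sato polynomials in positive characteristic}, J. Algebra 321 (2009), 128--151.

\bibitem[QG]{QG} E. Quinlan-Gallego, \emph{Bernstein--Sato theory for arbitrary ideals in positive characteristic}, Trans. Amer. Math. Soc. 374 (2021), 1623--1660.

\bibitem[Sta]{Sta} T. J. Stadnik, Jr., \emph{The lemma on $b$-functions in positive characteristic}, arXiv:1206.4039.

\bibitem[Tak]{Tak} D. Takeuchi, \emph{Bernstein--Sato theory for $\mathcal{D}$-modules in positive characteristic}, arXiv:2604.14584.

\end{thebibliography}

\end{document}
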